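\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[round]{natbib}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cov}{\mathrm{Cov}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\seeapp}{\noindent{\sc Proof} See Appendix.\medskip}
\newcommand{\pf}[1]{\bigskip\noindent{\sc Proof of #1}\ }

\begin{document}

\title{Minimax Forecasting under Long Memory\\ and Nonstationarity: Why $d=1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fractionally integrated models forecast persistent time series well. Hassler and Pohle (2019) found that, overall, they do best when the memory parameter is not estimated but fixed at $d=1/2$. We prove that this choice is optimal in an exact sense that requires no model.

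Consider the squared errors of the $d=1/2$ forecasts of $h$-period averages, and add them over all origins and horizons with explicit weights close to $1/(2h)$. For every series the result is the sum of squares of the data. Every other forecasting method, linear or not, exceeds this bound on some series. A second identity characterizes the point forecasts in the same way. On all stationary processes whose first autocorrelation approaches one, another value of $d$ inflates the risk by the factor $1/(4d(1-d))$. On all processes with nonnegative and nonincreasing impulse responses, from white noise to the random walk, the expected loss of $d=1/2$ is at most twice that of a forecaster who knows the true model.

We also give an exact finite sample version for an unknown mean, and we show that the worst-case risk of short memory methods is unbounded.
\end{abstract}

\section{Introduction}

Inflation, volatility and many other economic variables have autocorrelations that die out slowly. Fractional integration [FI] of order $d$, introduced by \citet{GJ80} and \citet{Hosking81}, describes such behavior with one parameter that runs from short memory at $d=0$ to a unit root at $d=1$. A forecaster who wants to use it faces two difficulties. The parameter is hard to estimate, and the model may well be false, because aggregation, level shifts and nearly integrated autoregressions produce similar autocorrelations. The practical questions are therefore whether a fractional filter should be used when the source of persistence is unknown, and if so, which one.

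The evidence on these questions comes mostly from experiments. \citet{Ray93} and \citet{CR96} saw little advantage over long autoregressions, while \citet{BH99} and \citet{BS06} reported gains. \citet{VV20} found that FI models do well at long horizons even when the data are not fractionally integrated. \citet{HP19} [HP] made a surprising discovery. In their experiments with inflation, realized volatility and simulated data, the best method overall does not estimate $d$ at all but sets it to $1/2$, and its lead tends to grow with the horizon. They motivate this value as a compromise between $I(0)$ and $I(1)$, and they offer no optimality theory for it.

Theoretical work on long memory prediction usually takes the model as given and studies the cost of a finite past or of a finite number of states, see \citet{IK06}, \citet{Godet07} and recently \citet{Song26}. \citet{DRV12} derive a parameter-free forecast for a continuous-time analogue of $d=1/2$, again assuming that this model is true. Such results cannot explain why one value of $d$ should work when it is the wrong one. Minimax prediction dispenses with a true model. It goes back to \citet{Grenander57}, see also \citet{Hosoya78} and \citet{GP83}, and \citet{HSK96} used a worst-case ratio of sums of squares to explain the success of another simple algorithm. The closest results to ours concern many horizons at once. \citet{Drucker13} and \citet{QV19} show that the average of a bounded sequence of length $T$ over a randomly chosen future window can be predicted with squared error of order $1/\log T$, and that this order is optimal. Their forecast is the preceding average, whose errors at dyadic horizons are also known to decompose the variance, see \citet{Percival95}. These papers do not identify an optimal forecast, and we are not aware of any result that singles out a fractional filter without assuming a long memory model.

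Our first contribution is such a result. Let $e_{t,h}$ be the error of the FI($1/2$) forecast, made at time $t$, of the average of the next $h$ observations. We show that
\begin{equation}\label{eq:intro}
\sum_{h=1}^\infty w_h\sum_t e_{t,h}^2=\sum_t y_t^2\,,\qquad w_h=\frac{h(4h+1)}{2(h+1)(4h^2-1)}\sim\frac1{2h}\,,
\end{equation}
for every square summable series. Hence the left-hand side never exceeds the right-hand side in a finite sample, whatever the data. No other method has this property. That includes all methods that estimate $d$, select models or combine forecasts. We prove a corresponding theorem for point forecasts. Weights of order $1/h$ give equal importance to each doubling of the horizon. For persistent series their exact form is irrelevant, and the ranking of the FI($d$) forecasts is then the same for all data generating processes, with $d=1/2$ in first place.

A minimax method may be too cautious in ordinary circumstances. As our second contribution we therefore compute how much can be gained by knowing the true model. If the memory at every horizon lies within $\delta/2$ of $1/2$, then the expected loss of FI($1/2$) is at most $1+\delta^2$ times that of the conditional expectation. This holds in every sample size, with or without stationarity, and under breaks in persistence. On the whole range from $I(0)$ to $I(1)$ the factor is two, and no fixed linear method achieves a smaller one. In contrast, plugging in the local Whittle estimator can be as costly as using the worst value that it is allowed to report, and the worst-case risk of short memory methods is unbounded.

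The third contribution concerns the mean. We show that the guarantee carries over, with a small explicit remainder, to a rolling window with the mean estimator used by HP. We also construct a version of the forecast that needs no mean estimator and for which (\ref{eq:intro}) becomes an exact decomposition of the sample variance.

The paper proceeds as follows. The next section defines the forecasts and the loss. The third section contains the optimality of $d=1/2$. The fourth and fifth sections deal with the estimation of the memory parameter and of the mean, and the sixth with short memory competitors. The last section offers conclusions, and all proofs are collected in the Appendix.

\section{Forecasting methods}

We write $\Delta^d=(1-L)^d=\sum_{j\ge0}\pi_j(d)L^j$ with the lag operator $L$, and $(x)_j=x(x+1)\cdots(x+j-1)$. For $0<d<1$ the impulse responses of $\Delta^{-d}$ and their partial sums are
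\[
\psi_j(d)=\pi_j(-d)=\frac{(d)_j}{j!}\,,\qquad S_j(d)=\sum_{i=0}^j\psi_i(d)=\frac{(1+d)_j}{j!}\,.
\]
By fractional noise we mean the stationary process $\Delta^{-d}\varepsilon_t$ with $0<d<1/2$ and standard normal iid innovations.

There are two targets, the single observation $y_{t+h}$ and the average
\[
Y_{t,h}=\frac{y_{t+1}+\dots+y_{t+h}}{h}\,.
\]
The latter corresponds to inflation or realized variance over the next $h$ periods. The FI($d$) forecast sets the future values of $x_t=\Delta^dy_t$ to zero:
\[
\widehat y_{t,h}(d)=-\sum_{j=1}^\infty\pi_j(d)\,\widehat y_{t,h-j}(d)\,,\qquad \widehat Y_{t,h}(d)=\frac1h\sum_{k=1}^h\widehat y_{t,k}(d)\,,
\]
where $\widehat y_{t,k}(d)=y_{t+k}$ for $k\le0$. The numbers $-\pi_j(d)$, $j\ge1$, are positive and sum to one, so each forecast is a weighted average of $y_t,y_{t-1},\dots$. The errors are
\begin{equation}\label{eq:errors}
y_{t+h}-\widehat y_{t,h}(d)=\sum_{j=0}^{h-1}\psi_j(d)\,x_{t+h-j}\,,\qquad
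Y_{t,h}-\widehat Y_{t,h}(d)=\frac1h\sum_{j=0}^{h-1}S_j(d)\,x_{t+h-j}\,.
\end{equation}
HP add an estimated mean and an autoregression for $x_t$. We return to both in Section \ref{sec:mean}.

We evaluate forecasts over all horizons jointly. Define
\begin{equation}\label{eq:weights}
V_j(d)=\frac{d(1-d)}{(j+1)(j+d)}\,,\qquad w_h(d)=h^2\left(V_{h-1}(d)-V_h(d)\right)\sim\frac{2d(1-d)}{h}\,.
\end{equation}
For $d=1/2$ we drop the argument of $V_j$ and $w_h$. Then $V_j=1/((2j+1)(2j+2))$, and $w_h$ is the weight in (\ref{eq:intro}). It satisfies
\[
\frac1{2(h+1)}<w_h<\frac1{2h}\,.
\]

We work in two settings. In the first there is no probability model. A series is any sequence of real numbers $y_1,y_2,\dots$, measured from a reference level that is fixed in advance. As for FI processes of type II we put $y_t=0$ for $t\le0$. A forecasting method is any collection of functions $\widehat Y_{t,h}$ of $y_1,\dots,y_t$, for $h\ge1$ and $t+h\ge1$. For $t\le0$ these are constants. The loss in a pseudo-out-of-sample experiment up to time $T\le\infty$ is
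\begin{equation}\label{eq:loss}
L_T=\sum_{h=1}^\infty w_h\sum_{t:\ 1\le t+h\le T}\left(Y_{t,h}-\widehat Y_{t,h}\right)^2 .
\end{equation}
The second setting is that of a stationary process whose entire past is observed.

\begin{assumption}\label{ass:stat}
The process $\{y_t\}$ is covariance-stationary with mean $\mu$, variance $\sigma^2>0$ and autocorrelations $\rho(k)$. Its spectral distribution has no point mass at frequency zero.
\end{assumption}

\noindent The last condition says only that the sample mean converges to $\mu$ in mean square. The risk of a method up to horizon $H$ is
\[
R_H=\sum_{h=1}^Hw_h\,\E\left(Y_{t,h}-\widehat Y_{t,h}\right)^2,\qquad R=R_\infty\,.
\]

\section{Fixing the memory parameter}

\subsection{Forecasts of averages}

We begin with the main result.

\begin{theorem}\label{th:main}
a) The FI($1/2$) forecast satisfies $L_\infty=\sum_{t\ge1}y_t^2$ for every square summable series, and $R=\sigma^2$ for every process that meets Assumption \ref{ass:stat}.

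b) A forecasting method satisfies
\begin{equation}\label{eq:guarantee}
L_T\le\sum_{t=1}^Ty_t^2\qquad\mbox{for all $T$ and all $y_1,\dots,y_T$}
\end{equation}
if and only if it is the FI($1/2$) forecast.

c) If $w_h$ is replaced by weights $\widetilde w_h\ge0$ with $\liminf_h 2h\widetilde w_h>1$, then no method satisfies (\ref{eq:guarantee}).
\end{theorem}
\seeapp

By part a), the dynamics of a series determine only how the errors of FI($1/2$) are distributed over the horizons. Their total is fixed. White noise produces errors mainly at short horizons, and a nearly integrated series mainly around its time of mean reversion. The bound (\ref{eq:guarantee}) allows for trends, breaks and outliers. Part b) imposes no linearity, continuity or time invariance on the competitor. A method that departs from FI($1/2$) at one horizon after one history violates (\ref{eq:guarantee}) on some series. In particular, FI($1/2$) is the unique minimizer of the worst-case ratio of $L_T$ to $\sum_{t\le T}y_t^2$.

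The fine structure of $w_h$ is chosen to make the identity exact, and the proof shows that every FI($d$) forecast obeys such an identity with its own weights $w_h(d)$. What distinguishes $d=1/2$ is that its weights are asymptotically the largest, see (\ref{eq:weights}). By part c), no method of any kind can support larger ones. For example, with the weights $1/(h+1)$ the smallest attainable worst-case ratio is exactly $2$, and FI($1/2$) attains it.

There is a simple heuristic behind the value $1/2$. If a method treats all time scales alike, its error at horizon $h$ on a cycle of frequency $\lambda$ depends on $h\lambda$ only. Integrating with respect to $dh/h$ is then the same as integrating with respect to $d\lambda/\lambda$. Whatever the true spectrum, the method is thus evaluated as if the spectrum were $1/\lambda$, which is the spectrum of an $I(1/2)$ process.

For data in $[0,1]$ and the reference level $1/2$, (\ref{eq:guarantee}) bounds the weighted average of the squared errors over all windows inside the sample by $(1+o(1))/(2\log T)$. The bound obtained by \citet{QV19} with the preceding average is $1/\lfloor\log_2T\rfloor$.

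\subsection{Point forecasts}

The errors of point forecasts do not vanish at long horizons. We therefore consider the gain over the reference level,
\[
G_h=\sum_{t=1}^\infty y_t^2-\sum_{t=1}^\infty\left(y_t-\widehat y_{t-h,h}\right)^2 .
\]
Let $\mathcal Y$ be the set of square summable series with $\int_{-\pi}^\pi|\sum_ty_te^{it\lambda}|^2\,\bigl|\log|\lambda|\bigr|\,d\lambda<\infty$. It contains all series of finite length. Define
\[
v_h=\frac1{2h}+\frac1{2h-1}\,,\qquad \Phi(y)=\sum_{k=1}^\infty\frac1k\sum_{t=1}^\infty y_ty_{t+k}-(\log2)\sum_{t=1}^\infty y_t^2\,.
\]

\begin{theorem}\label{th:point}
The FI($1/2$) point forecasts satisfy $\sum_{h\ge1}v_hG_h=\Phi(y)$ for every $y\in\mathcal Y$. For every other method of point forecasting there is a $y\in\mathcal Y$ with $\liminf_H\sum_{h\le H}v_hG_h<\Phi(y)$.
\end{theorem}
\seeapp

After division by $\sum_ty_t^2$, the gain $G_h$ becomes the out-of-sample $R^2$ at horizon $h$. The weighted sum of these coefficients thus equals the harmonically weighted sum of the autocorrelations minus $\log2$. The FI($1/2$) forecast turns autocorrelation into predictive accuracy at this rate without estimating anything, and it is the only method that always does.

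\subsection{Persistent series}

We now drop the particular weights and compare different values of $d$ on the same process. Persistence is expressed by $\rho(1)\to1$, with no condition on its source. With the digamma function $\Psi$, let
\[
\ell(d)=\Psi\left(\tfrac12\right)-\frac{\Psi(d)+\Psi(1-d)}2\,.
\]
This is positive for $d\ne1/2$ because $\Psi$ is strictly concave.

\begin{proposition}\label{pr:rank}
Let $\widetilde w_h\ge0$ be any weights with $2h\widetilde w_h\to1$, and let $0<d<1$. Along every sequence of processes that meet Assumption \ref{ass:stat} with $\rho(1)\to1$,
\begin{align*}
\mbox{a)}\quad&\frac1{\sigma^2}\sum_{h=1}^\infty\widetilde w_h\,\E\left(Y_{t,h}-\widehat Y_{t,h}(d)\right)^2\ \to\ \frac1{4d(1-d)}\,,\\
\mbox{b)}\quad&\frac2{\sigma^2}\sum_{h=1}^\infty\widetilde w_h\left[\E\left(y_{t+h}-\widehat y_{t,h}(d)\right)^2-\E\left(y_{t+h}-\widehat y_{t,h}(\tfrac12)\right)^2\right]\ \to\ \ell(d)\,.
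\end{align*}
c) Along fractional noise whose memory parameter increases to $1/2$, the left-hand side of a) has limit inferior at least $1$ for every sequence of methods. If the limit is $1$, then $\sum_h\widetilde w_h\,\E(\widehat Y_{t,h}-\widehat Y_{t,h}(\frac12))^2=o(\sigma^2)$.
\end{proposition}
\seeapp

Parts a) and b) are not worst-case statements. The same limits apply to a nearly integrated autoregression, a slow cycle and a process with rare regime switches. Table \ref{tab} shows that values of $d$ close to $1/2$ cost little, while the cost diverges towards $d=0$ and $d=1$. There is no conflict with the optimality of FI($d$) under fractional noise with a fixed $d<1/2$, since $\rho(1)=d/(1-d)$ then stays away from one.

\begin{table}[h]
\centering
\caption{Limits from Proposition \ref{pr:rank}}\label{tab}
\begin{tabular}{@{}lccccc@{}}
\toprule
$d$ & 0.5 & 0.4 or 0.6 & 0.3 or 0.7 & 0.2 or 0.8 & 0.1 or 0.9\\ \midrule
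$1/(4d(1-d))$ & 1 & 1.04 & 1.19 & 1.56 & 2.78\\
$\ell(d)$ & 0 & 0.09 & 0.40 & 1.16 & 3.63\\ \bottomrule
\end{tabular}
\end{table}

\section{Estimating the memory parameter}

No estimation procedure can beat the conditional expectation under the true model. We hence bound the possible gain from estimation by comparing FI($1/2$) with this oracle. The following model allows for several shocks per period, for nonstationarity and for dynamics that change over time.

\begin{assumption}\label{ass:lin}
For $t\ge1$,
\[
y_t=\sum_{i=1}^N\sum_{u=1}^tc^{(i,u)}_{t-u}\,\varepsilon_{i,u}\,,
\]
where the coefficients are nonrandom and the vectors $(\varepsilon_{1,u},\dots,\varepsilon_{N,u})$ are martingale differences with respect to a filtration $\{\mathcal F_u\}$, with identity covariance matrix.
\end{assumption}

\noindent The oracle forecast is $\E(Y_{t,h}\,|\,\mathcal F_t)$, so the oracle even observes the separate shocks. Its loss and risk are denoted by $L_T^*$ and $R^*$.

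For an impulse response $c_0,c_1,\dots$ write $C_j=c_0+\dots+c_j$. We call $jc_j/C_{j-1}$ its memory at horizon $j$, because for $c_j=\psi_j(d)$ this ratio equals $d$ at every $j\geq 1$. The memory lies within $\delta/2$ of $1/2$ at all horizons if
\begin{equation}\label{eq:delta}
|2jc_j-C_{j-1}|\le\delta\,|C_{j-1}|\,,\qquad j\ge1\,.
\end{equation}
Every nonnegative and nonincreasing response satisfies (\ref{eq:delta}) with $\delta=1$.

\begin{theorem}\label{th:oracle}
a) Let Assumption \ref{ass:lin} hold and let all responses $c^{(i,u)}$ satisfy (\ref{eq:delta}). Then for every $T$ the FI($1/2$) forecast satisfies
\[
\E\,L_T\le(1+\delta^2)\,\E\,L_T^*\,.
\]

b) Let $y_t=\mu+\sum_{j\ge0}c_j\varepsilon_{t-j}$, $t\in\mathbb Z$, with $0<\sum_jc_j^2<\infty$ and martingale differences $\varepsilon_t$ of unit variance. Then the FI($1/2$) forecast satisfies
\[
R^*=\sum_{j=1}^\infty\frac{C_{j-1}^2}{2j(2j-1)}\,,\qquad R-R^*=\sum_{j=1}^\infty\frac{(2jc_j-C_{j-1})^2}{2j(2j+1)}\,.
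\]
In particular, $R\le2R^*$ whenever $c_0\ge c_1\ge\dots\ge0$.

c) No method of the form $\widehat Y_{t,h}=\mu+\sum_{j\ge0}\beta_{hj}(y_{t-j}-\mu)$, with fixed coefficients and $\sum_j|\beta_{hj}|<\infty$, satisfies the last statement of b) with a factor below $2$.
\end{theorem}
\seeapp

For $y_t=\Delta^{-d}\varepsilon_t$ of type II we may take $\delta=|2d-1|$. The loss relative to the oracle is thus at most 4 percent for $d=0.4$ and at most 16 percent for $d=0.7$, the two values in the forecasting simulations of HP. The case $\delta=1$ covers all $d\in[0,1]$, also when $d$ changes with the date of the shock. It further covers AR(1) processes with coefficient in $[0,1]$, random level shifts with mean zero, and any sum of such components. FI($1/2$) is within a factor two of the oracle on all of them, without having to tell them apart.

While the gain from estimation is limited, the loss can be large. Let $\widehat d$ be the local Whittle estimator, see \citet{Robinson95}. It is computed from the last $T$ observations with bandwidth $m$, $2\le m<T/2$, by minimizing over an interval $[d_1,d_2]\subset(0,1)$.

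\begin{proposition}\label{pr:lw}
If $m/T\to0$, then the forecast $\widehat Y_{t,h}(\widehat d)$ satisfies
\[
\liminf_{T\to\infty}\ \sup\frac R{\sigma^2}\ \ge\ \max_{d_1\le d\le d_2}\frac1{4d(1-d)}\,,
\]
where the supremum is over all processes that meet Assumption \ref{ass:stat}.
\end{proposition}
\seeapp

HP trace the weak performance of an estimated $d$ to the variance and the bias of the estimator. In the example behind Proposition \ref{pr:lw}, the estimator recovers the slope of the spectrum within its frequency band without any error. The difficulty is that this slope need not be informative about horizons outside the band.

\section{Estimating the mean}\label{sec:mean}

In practice only a window $y_1,\dots,y_T$ is available and the mean is unknown. Let $\Delta_+^d$ denote the filter truncated at $t=1$, and let $r_t=\sum_{j<t}\pi_j(1/2)$. Following \citet{Robinson94}, HP regress $\Delta_+^{1/2}y_t$ on $r_t$ to obtain $\widehat\mu$ and residuals $\xi_t$. They continue the residuals by autoregressive forecasts $\widehat\xi_{T+k}$, apply $\Delta_+^{-1/2}$ and add $\widehat\mu$.

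\begin{proposition}\label{pr:window}
Under Assumption \ref{ass:stat} this procedure satisfies
\[
\sqrt{R_H}\le\sigma\left(1+\sqrt{H/T}\right)+B\,,\qquad B^2=\E\Bigl(\sum_{k=1}^H|\widehat\xi_{T+k}|\Bigr)^2 .
\]
Moreover, the infimum over all methods of $\sup R_H/\sigma^2$ converges to $1$ as $H\to\infty$.
\end{proposition}
\seeapp

Without the autoregression we have $B=0$, and the feasible procedure is asymptotically minimax if $H\to\infty$ and $H/T\to0$. For this purpose the window only has to be long relative to the horizon. If the autoregression has bounded order and its roots stay outside a fixed circle of radius greater than one, then $B/\sigma\to0$ as $\rho(1)\to1$ and $T\to\infty$, as we verify in the Appendix. On persistent series a stable short memory correction therefore leaves the guarantee intact.

An exact result is available as well. For $u\le s$ let $M_{su}=s\,S_{s-u}(\frac12)/S_{s-1}(\frac12)$, and define $\zeta_1,\zeta_2,\dots$ recursively by
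\[
y_1+\dots+y_s=\sum_{u=1}^sM_{su}\zeta_u\,.
\]
Setting the future $\zeta_u$ to zero gives the forecast
\begin{equation}\label{eq:invariant}
\widetilde Y_{t,h}=\frac1h\sum_{u=1}^t\left(M_{t+h,u}-M_{tu}\right)\zeta_u\,,\qquad t\ge1\,.
\end{equation}
Since $M_{s1}=s$, adding a constant to the data changes only $\zeta_1$ and shifts all forecasts by that constant. Since $M_{u+j,u}/M_{uu}\to S_j(\frac12)$ as $u\to\infty$, late shocks are propagated as in the FI($1/2$) model. The weights need a correction near the ends of the sample. For $0\le j<s\le T$ let
\[
V_{s,j}=\left(\frac1{2j+1}-\frac1{2s+1}\right)\left(\frac1{2j+2}-\frac1{2s}\right)\quad(s<T)\,,\qquad V_{T,j}=\frac{T-j-1}{T(2j+1)}\,,
\]
and put $w_{t,h}=h^2(V_{t+h,h-1}-V_{t+h,h})$. These weights are positive because $V_{s,j}$ is strictly decreasing in $j$. For $t+h<T$ they are approximately $w_h\,t/(t+h)$ and converge to $w_h$ as $t\to\infty$. The windows that end at $T$ receive a weight of about $1/2$.

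\begin{proposition}\label{pr:exact}
For every $T\ge2$ and all $y_1,\dots,y_T$ with arithmetic mean $\overline y$,
\[
\sum_{t=1}^{T-1}\sum_{h=1}^{T-t}w_{t,h}\left(Y_{t,h}-\widetilde Y_{t,h}\right)^2=\sum_{t=1}^T(y_t-\overline y)^2 .
\]
For any other choice of these $T(T-1)/2$ forecast functions there is a sample on which the left-hand side is strictly larger.
\end{proposition}
\seeapp

\section{Ignoring long memory}

Finally we turn to the short memory competitors. An autoregression uses a limited number of lags, and so does the heterogeneous autoregression of \citet{Corsi09}. ARMA models and linear exponential smoothing use the whole past but summarize it in a few state variables. We treat their parameters as constants that may be chosen with full knowledge of the process, so that estimation error plays no role.

\begin{proposition}\label{pr:short}
Let $\{y_t\}$ be fractional noise with $1/4\le d<1/2$, and put $\theta=1-2d$.

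a) There is an absolute constant $K$ such that, for $1\le p\le H\le\infty$, every method that uses only the last $p$ observations has
\[
\frac{R_H}{\sigma^2}\ \ge\ p^{-\theta}\left[\frac{\left(1-(p/H)^\theta\right)^2}{4\theta}-K\right].
\]

b) Suppose that the forecasts at a given origin are, for all horizons, linear combinations of a constant and the same $k$ square integrable variables. The variables and coefficients may depend on $d$. Then
\[
\liminf_{d\to1/2}\ \theta\,\frac R{\sigma^2}\ \ge\ \frac2{\pi^2(k+1)}\,.
\]
\end{proposition}
\seeapp

For fixed $p$ or $k$ the ratio $R/\sigma^2$ thus diverges at the border of nonstationarity, while it equals one for FI($1/2$). Letting the order grow moderately does not help. If $p\le H^{1-c}$ for some $c>0$, then the choice $\theta=1/\log H$ in a) gives a worst-case value of $R_H/\sigma^2$ of order at least $\log H$. This holds for direct and for iterated forecasts.

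\section{Concluding remarks}

We have studied why a fractional filter with the fixed parameter $d=1/2$ forecasts so well. The reason does not depend on the data being fractionally integrated. If each doubling of the horizon matters equally, then $d=1/2$ is the minimax choice among all forecasting methods, it is the best value of $d$ on every sufficiently persistent stationary process, and it is within a factor two of the oracle on the range from white noise to the random walk. This supports the suggestion of HP to use it as a benchmark. Theorem \ref{th:main} and its proof also apply to vector series, with squared Euclidean norms in place of squares. The unique minimax method then treats each component separately.

Our statements concern losses that are added over horizons, so they emphasize the horizons at which a series has most of its variance. They do not say that FI($1/2$) is best at each single horizon, or that estimation cannot help on a particular process. The exact uniqueness in Theorems \ref{th:main} and \ref{th:point} refers to the stated weights and to the pure fractional filter. For other weights of order $1/h$ we have the asymptotic uniqueness of Proposition \ref{pr:rank}. For an unrestricted autoregression selected by an information criterion we have no bound on the term $B$ in Proposition \ref{pr:window}. How far a method can adapt to the data while giving up only a little of the guarantee (\ref{eq:guarantee}) is a question for future work.

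\section*{Appendix}

Throughout, $z=e^{i\lambda}$ with $0<|\lambda|\le\pi$, $\omega=|1-z|$, and $K$ denotes constants that may change from line to line. We use the following facts from \citet{Hosking81}. For $0<d<1/2$ the Fourier coefficients of $|1-z|^{-2d}$, which are the autocovariances of fractional noise, equal $\sigma_d^2\rho_d(k)$ with
\begin{equation}\label{eq:hosking}
\sigma_d^2=\sum_{j=0}^\infty\psi_j^2(d)=\frac{\Gamma(1-2d)}{\Gamma^2(1-d)}\,,\qquad\rho_d(k)=\frac{(d)_k}{(1-d)_k}\,,\quad k\ge0\,.
\end{equation}
The coefficients in the projection of fractional noise on its $n$ preceding values are
\begin{equation}\label{eq:phi}
-\binom nj\frac{\Gamma(j-d)\,\Gamma(n-d-j+1)}{\Gamma(-d)\,\Gamma(n-d+1)}>0\,,\qquad j=1,\dots,n\,.
\end{equation}

The identities in Theorems \ref{th:main} and \ref{th:point} both come from one formula for the partial sums of the binomial series.

\begin{lemma}\label{le:master}
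Let $\alpha>0$, $0<a<1$ and $b=a+\alpha$. Put $P_h(z)=\sum_{j<h}\pi_j(-b)z^j$ and
\[
U_j=\frac{\Gamma(1+\alpha-a)}{\Gamma(1-a)\,\Gamma(1+\alpha)}\,\frac{(a)_j\,j!}{(b)_j\,(1+\alpha)_j}\,.
\]
Then
\[
\sum_{h=1}^\infty(U_{h-1}-U_h)\,|P_h(z)|^2=|1-z|^{-2a}\,.
\]
\end{lemma}

\noindent For $a=1/2$ the numbers $U_j$ are the optimal discrete fractional Hardy weights of \citet[Thm.\ 1.1 ff.]{SW26}. We do not use their results in the proof.

\pf{Lemma \ref{le:master}} Direct calculation gives $U_j=O(j^{-2\alpha})$ and
\begin{equation}\label{eq:diff}
U_{h-1}-U_h=U_{h-1}\,\frac{\alpha\,(2h+b-1)}{(h+b-1)(h+\alpha)}>0\,.
\end{equation}
In a first step we compare Fourier coefficients for $a<1/2$. In a second step we continue analytically in $a$.

Step 1) Let $a<1/2$ and $p_j=\pi_j(-b)=(b)_j/j!>0$. The $k$th Fourier coefficient of $|P_h|^2$ is $\sum_{j+k<h}p_jp_{j+k}$ for $k\ge0$. Multiplying by $U_{h-1}-U_h$ and summing over $h$ yields
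\begin{align*}
\sum_{j=0}^\infty p_jp_{j+k}U_{j+k}&=U_0\,\frac{(a)_k}{(1+\alpha)_k}\sum_{j=0}^\infty\frac{(b)_j\,(a+k)_j}{j!\,(1+\alpha+k)_j}\\
&=U_0\,\frac{(a)_k}{(1+\alpha)_k}\,\frac{\Gamma(1+\alpha+k)\,\Gamma(1-2a)}{\Gamma(1-a+k)\,\Gamma(1+\alpha-a)}=\sigma_a^2\,\rho_a(k)\,.
\end{align*}
Here we used Gauss's formula for the hypergeometric series at $1$, which applies because $(1+\alpha+k)-b-(a+k)=1-2a>0$. The case $k=0$ shows that the series in the lemma converges in $L^1$. By (\ref{eq:hosking}) both sides have the same Fourier coefficients, so they agree almost everywhere.

Step 2) Fix $\alpha$, let $a$ vary in a compact subset of the strip $0<\mathrm{Re}\,a<1$, and write $P_h(z)P_h(1/z)$ for $|P_h(z)|^2$. We have
\[
(1-z)P_h(z)=\sum_{j<h}\pi_j(1-b)z^j-p_{h-1}z^h ,
\]
with $|\pi_j(1-b)|\le K(j+1)^{\mathrm{Re}\,b-2}$ and $|p_{h-1}|\le Kh^{\mathrm{Re}\,b-1}$. Hence $|P_h(z^{\pm1})|\le K\omega^{-1}\max(1,h^{\mathrm{Re}\,b-1})\log(2h)$. By the formula in (\ref{eq:diff}), the $h$th term of the series is bounded in modulus by
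\[
K\omega^{-2}\max\left(h^{-1-2\alpha},\,h^{2\mathrm{Re}\,a-3}\right)\log^2(2h)\,,
\]
which is summable. The sum is therefore continuous in $z\ne1$ and analytic in $a$. Continuity extends Step 1 to all $z\ne1$, and the identity theorem extends it to $0<a<1$. \hfill$\Box$

\bigskip
Let $A_h^d(z)=(1-z)^d\sum_{j<h}\psi_j(d)z^j$ be the transfer function of the point forecast error in (\ref{eq:errors}). The $\psi_j(d)$ decrease to zero, so summation by parts gives $|\sum_{j\ge h}\psi_j(d)z^j|\le2\psi_h(d)/\omega$. Together with $S_{h-1}(d)\le Kh^d$ and $\psi_h(d)\le Kh^{d-1}$ this yields
\begin{equation}\label{eq:Abounds}
|A_h^d(z)|\le K(h\omega)^d\,,\qquad|1-A_h^d(z)|\le K(h\omega)^{d-1}\,,
\end{equation}
where $K$ depends on $d$ only. In particular, $|A_h^d(z)|$ is bounded in $h$ and $z$.

\begin{lemma}\label{le:two}
Let $0<d<1$ and $v_h(d)=\frac12\left(\frac1h+\frac1{h-1+d}\right)$. Then
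\begin{align}
\sum_{h=1}^\infty w_h(d)\,\Bigl|\frac{(1-z)^d}h\sum_{j<h}S_j(d)z^j\Bigr|^2&=1\,,\label{eq:one}\\
\sum_{h=1}^\infty v_h(d)\left(1-|A_h^d(z)|^2\right)&=-\log\omega+\frac{\Psi(1-d)-\Psi(1)}2\,.\label{eq:log}
\end{align}
\end{lemma}

\pf{Lemma \ref{le:two}} For (\ref{eq:one}) take $\alpha=1$ and $a=d$ in Lemma \ref{le:master}, so that $U_j=V_j(d)$ and $\pi_j(-b)=S_j(d)$. For (\ref{eq:log}) take $a=d-\alpha$ with $0<\alpha<d$. This gives
\[
\sum_{h=1}^\infty(U_{h-1}-U_h)\left(1-|A_h^d(z)|^2\right)=U_0-\omega^{2\alpha}\,,
\]
where
\[
U_0=\frac{\Gamma(1-d+2\alpha)}{\Gamma(1-d+\alpha)\Gamma(1+\alpha)}=1+\alpha\left(\Psi(1-d)-\Psi(1)\right)+O(\alpha^2)\,.
\]
We divide by $2\alpha$ and let $\alpha\to0$, a device familiar from \citet{Beckner95}. By (\ref{eq:diff}), $(U_{h-1}-U_h)/(2\alpha)$ converges to $v_h(d)$ and is at most $U_0v_h(d)$. By (\ref{eq:Abounds}), dominated convergence applies. \hfill$\Box$

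\bigskip
The next lemma is a known form of Hardy's inequality with remainder, see \citet{KPP18} for the method and \citet{SW26} for this weight. We include the short proof.

\begin{lemma}\label{le:hardy}
If $\sum_jc_j^2<\infty$ and $C_j=c_0+\dots+c_j$, then
\[
\sum_{j=0}^\infty c_j^2-\sum_{j=0}^\infty V_jC_j^2=\sum_{j=1}^\infty\frac{(2jc_j-C_{j-1})^2}{2j(2j+1)}\,.
\]
\end{lemma}

\pf{Lemma \ref{le:hardy}} For $j\ge1$,
\[
c_j^2-\frac{(2jc_j-C_{j-1})^2}{2j(2j+1)}=\frac{C_j^2}{2j+1}-\frac{C_{j-1}^2}{2j}\,.
\]
Sum over $j\le n$ and add $c_0^2=C_0^2$. The right-hand side becomes $\sum_{j<n}V_jC_j^2+C_n^2/(2n+1)$, and $C_n^2/n\to0$ for square summable sequences. \hfill$\Box$

\bigskip
We apply this to $c_j=\psi_j(d)$ with $d<1/2$. Let $m_h(d)=h^{-2}\sum_{j<h}S_j^2(d)$, which is the mean squared error of the oracle under fractional noise. Since $\sum_{h>j}w_h/h^2=V_j$, we have $\sum_hw_hm_h(d)=\sum_jV_jS_j^2(d)$. Further, $j\psi_j(d)=d\,S_{j-1}(d)$ and $1/(2j(2j+1))\le V_{j-1}$. Lemma \ref{le:hardy} and (\ref{eq:hosking}) thus give
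\begin{equation}\label{eq:gap}
0\le D(d):=\sigma_d^2-\sum_{h=1}^\infty w_hm_h(d)\le(1-2d)^2\sigma_d^2\ \to\ 0\qquad\mbox{as }d\uparrow\tfrac12\,.
\end{equation}
At the same time $\sigma_d^2\to\infty$, while each $m_h(d)$ stays bounded. Hence, for any weights $\widetilde w_h\ge0$,
\begin{equation}\label{eq:tail}
\liminf_{d\uparrow1/2}\ \sigma_d^{-2}\sum_{h=1}^\infty\widetilde w_hm_h(d)\ \ge\ \liminf_{h\to\infty}2h\widetilde w_h\,,
\end{equation}
and the expression on the left converges to $1$ if $2h\widetilde w_h\to1$.

\pf{Theorem \ref{th:main}} a) By (\ref{eq:errors}), the expression inside the modulus in (\ref{eq:one}) is the transfer function of $Y_{t,h}-\widehat Y_{t,h}(d)$. Integrate (\ref{eq:one}) with respect to $|\sum_ty_tz^t|^2d\lambda/(2\pi)$ or with respect to the spectral distribution. Neither measure has mass at zero, and under Assumption \ref{ass:stat} the errors have mean zero. For $d=1/2$ this proves both claims. For general $d$ it gives
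\begin{equation}\label{eq:riskd}
\sum_{h=1}^\infty w_h(d)\,\E\left(Y_{t,h}-\widehat Y_{t,h}(d)\right)^2=\sigma^2 .
\end{equation}

b) To obtain (\ref{eq:guarantee}) for FI($1/2$), continue the sample by zeros and use $L_T\le L_\infty$.

Conversely, let a method satisfy (\ref{eq:guarantee}). Letting $T\to\infty$ shows that $L_\infty\le\sum_ty_t^2$ for all square summable series. Fix any history $y_1^0,\dots,y_n^0$ and any $0<d<1/2$. Let $x_u=\Delta^dy^0_u$ for $1\le u\le n$ and $\|x\|^2=\sum_{u\le n}x_u^2$. With independent symmetric signs $\eta_1,\dots,\eta_n$ define the square summable random series
\begin{equation}\label{eq:signs}
y_t=\sum_{u=1}^{\min(t,n)}\eta_u\,x_u\,\psi_{t-u}(d)\,.
\end{equation}
It has at most $2^n$ realizations, so no measurability is needed. With probability at least $2^{-n}$ it starts with the given history. We have $\Delta^dy_u=\eta_ux_u$ for $1\le u\le n$ and $\Delta^dy_u=0$ otherwise. By (\ref{eq:errors}), the FI($d$) errors at origin $t$ are linear in the signs $\eta_u$ with $u>t$. They are therefore orthogonal to every function of $y_1,\dots,y_t$, and
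\[
\E\,L_\infty=\|x\|^2\sum_hw_hm_h(d)+\sum_hw_h\sum_t\E\left(\widehat Y_{t,h}-\widehat Y_{t,h}(d)\right)^2 .
\]
The left-hand side is at most $\E\sum_ty_t^2=\|x\|^2\sigma_d^2$. For every $t\le n$ and $h$, the two forecasts based on the given history thus satisfy
\[
2^{-n}\,w_h\left(\widehat Y_{t,h}-\widehat Y_{t,h}(d)\right)^2\le\|x\|^2D(d)\,.
\]
Now let $d\uparrow1/2$. The number $\widehat Y_{t,h}$ does not depend on $d$, while $\widehat Y_{t,h}(d)$ and $\|x\|^2$ are continuous in $d$. By (\ref{eq:gap}) we obtain $\widehat Y_{t,h}=\widehat Y_{t,h}(\frac12)$.

c) Use (\ref{eq:signs}) with $n=1$ and $x_1=1$. As in b), the bound (\ref{eq:guarantee}) would imply $\sum_h\widetilde w_hm_h(d)\le\sigma_d^2$ for all $d<1/2$. This contradicts (\ref{eq:tail}). \hfill$\Box$

\pf{Theorem \ref{th:point}} Step 1) Splitting the sum at $h=1/\omega$ and using (\ref{eq:Abounds}) shows that the absolute values of the terms in (\ref{eq:log}) add up to at most $K(1+|\log\omega|)$. The partial sums of $\sum_k\cos(k\lambda)/k=-\log\omega$ obey the same bound. For $y\in\mathcal Y$ we may hence integrate both series termwise with respect to $|\sum_ty_tz^t|^2d\lambda/(2\pi)$. Since $\Psi(\frac12)-\Psi(1)=-2\log2$, the gains $G_h(d)$ of the FI($d$) forecast satisfy
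\begin{equation}\label{eq:gaind}
\sum_{h=1}^\infty v_h(d)\,G_h(d)=\Phi(y)+\frac{\Psi(1-d)-\Psi(\frac12)}2\sum_ty_t^2\,.
\end{equation}
For $d=1/2$ this is the first claim.

Step 2) Let $1/4\le d<1/2$, and let $\psi\in\mathcal Y$ be the series $y_t=\psi_{t-1}(d)$. For this series $G_h(d)$ equals $g_h:=\sigma_d^2-\sum_{j<h}\psi_j^2(d)$. The differences $v_h(d)-v_h$ lie between $0$ and $K(1-2d)h^{-2}$ with an absolute constant $K$, and they sum to $(\Psi(\frac12)-\Psi(d))/2$. Therefore (\ref{eq:gaind}) gives
\[
\sum_hv_hg_h-\Phi(\psi)=-\ell(d)\,\sigma_d^2+\sum_h\left(v_h(d)-v_h\right)\sum_{j<h}\psi_j^2(d)\le K(1-2d)\,,
\]
because $\ell(d)\ge0$ and $\sum_{j<h}\psi_j^2(d)\le\sum_{j<h}\psi_j^2(\frac12)\le K\log(2h)$.

Step 3) Suppose that a method has $\liminf_H\sum_{h\le H}v_hG_h\ge\Phi(y)$ on all of $\mathcal Y$. Apply it to the series (\ref{eq:signs}), whose realizations lie in $\mathcal Y$. We have $\E\,\Phi(y)=\|x\|^2\Phi(\psi)$ and, by the same orthogonality as before,
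\[
\E\,G_h=\|x\|^2g_h-\sum_t\E\left(\widehat y_{t,h}-\widehat y_{t,h}(d)\right)^2 .
\]
Averaging the assumed inequality over the finitely many realizations and using Step 2, we find that the forecasts based on the given history satisfy
\[
2^{-n}\,v_h\left(\widehat y_{t,h}-\widehat y_{t,h}(d)\right)^2\le K\|x\|^2(1-2d)\,,\qquad t\le n\,.
\]
Letting $d\uparrow1/2$ shows that the method is FI($1/2$). \hfill$\Box$

\pf{Proposition \ref{pr:rank}} Let $F$ be the spectral distribution divided by $\sigma^2$, so that $\int\omega^2dF=2-2\rho(1)\to0$.

a) By (\ref{eq:riskd}), the numbers $w_h(d)\,\E(Y_{t,h}-\widehat Y_{t,h}(d))^2/\sigma^2$ form a probability distribution over $h$. For fixed $h$ they are at most $K\int\omega^{2d}dF\to0$. The claim follows because $\widetilde w_h/w_h(d)\to1/(4d(1-d))$.

b) Let $\Lambda_h=|A_h^d|^2-|A_h^{1/2}|^2$. Using the first bound in (\ref{eq:Abounds}) for $h\le1/\omega$ and the second for $h>1/\omega$, we get $\sum_h|\Lambda_h|/h\le K$ uniformly in $\lambda$. Each $\Lambda_h$ tends to zero as $\lambda\to0$. Hence $2\sum_h\widetilde w_h\Lambda_h$ is bounded, and it differs from $\sum_h\Lambda_h/h$ by $o(1)$ as $\lambda\to0$. Next, the numbers $v_h(d)-1/h$ are positive with sum $(\Psi(1)-\Psi(d))/2$. By (\ref{eq:log}) and dominated convergence,
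\[
\sum_h\frac{1-|A_h^d|^2}h=-\log\omega+\frac{\Psi(d)+\Psi(1-d)}2-\Psi(1)+o(1)\qquad\mbox{as }\lambda\to0\,.
\]
Subtracting this from the same expression for $d=1/2$ yields $\sum_h\Lambda_h/h\to\ell(d)$. It remains to integrate with respect to $F$, which concentrates near zero.

c) Let $d_0\uparrow1/2$ be the memory parameter, so that $\rho(1)\to1$. The weighted risk of a method equals $\sum_h\widetilde w_hm_h(d_0)=(1+o(1))\sigma^2$ plus its weighted mean squared distance from the oracle. This proves the lower bound. If the limit is $1$, the distance is $o(\sigma^2)$. By a) the same is true for FI($1/2$), and the triangle inequality completes the proof. \hfill$\Box$

\pf{Theorem \ref{th:oracle}} b) The mean squared error of the oracle is $h^{-2}\sum_{j<h}C_j^2$, so $R^*=\sum_jV_jC_j^2$. Theorem \ref{th:main} gives $R=\sum_jc_j^2$. The formulas follow from Lemma \ref{le:hardy}, and the factor $2$ follows from (\ref{eq:delta}) with $\delta=1$.

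a) The shocks are orthonormal and the forecast is linear. Hence $\E\,L_T$ is the sum, over all $(i,u)$, of the loss on the nonrandom series that equals $c_{t-u}=c_{t-u}^{(i,u)}$ for $t\ge u$ and zero before. Fix one such series and put $n=T-u$.

At origins $t<u$ the forecast is zero. These origins contribute $\sum_{j\le n}V_jC_j^2$, which is exactly the contribution of the shock to $\E\,L_T^*$.

The origins $t\ge u$ contribute the excess loss, which depends on $c_0,\dots,c_n$ only. For $d<1/2$ we may thus redefine the later coefficients by $C_j=C_nS_j(d)/S_n(d)$, $j>n$, which makes the series square summable. By Theorem \ref{th:main} a), the part of $L_\infty$ that stems from origins $t\ge u$ is then $\sum_jc_j^2-\sum_jV_jC_j^2$. By Lemma \ref{le:hardy}, the excess loss is therefore at most
\[
\sum_{j=1}^n\frac{(2jc_j-C_{j-1})^2}{2j(2j+1)}+\frac{C_n^2}{S_n^2(d)}\,D(d)\,.
\]
The last term vanishes as $d\uparrow1/2$. By (\ref{eq:delta}), the sum is at most $\delta^2\sum_{j<n}V_jC_j^2$. Adding over the shocks proves a).

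c) Suppose that a linear method achieves the factor $\kappa$. Consider the moving average with $c_j=n^{-1/2}$ for $j<n$ and $c_j=0$ otherwise. Its autocovariances are $\max(1-k/n,0)$, and its oracle risk is
\[
R^*_{(n)}=\frac1n\sum_{j=0}^\infty V_j\min(j+1,n)^2\ \to\ \frac14+\frac14=\frac12\,.
\]
The differences $\rho_d(k)-\rho_d(k+1)=(1-2d)\rho_d(k)/(k+1-d)$ are positive and decreasing, and $\rho_d(k)\to0$. Summing by parts twice gives P\'olya's representation
\[
\rho_d(k)=\sum_{n=1}^\infty q_n\max(1-k/n,0)\,,\qquad q_n=n\left(\rho_d(n-1)-2\rho_d(n)+\rho_d(n+1)\right)\ge0\,,
\]
with $\sum_nq_n=1$. Each $q_n$ tends to zero as $d\uparrow1/2$. The mean squared errors of the method are linear in the autocovariances. Its risk under fractional noise scaled to unit variance is hence at most $\kappa\sum_nq_nR^*_{(n)}$, which tends to $\kappa/2$. By (\ref{eq:gap}) this risk is at least $1-o(1)$. Thus $\kappa\ge2$. \hfill$\Box$

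\pf{Proposition \ref{pr:lw}} Fix $d\in[d_1,d_2]$. With $\lambda_j=2\pi j/T$ and independent phases $\phi_j$ that are uniform on $[0,2\pi]$, let
\[
y_t=\sum_{j=1}^m\lambda_j^{-d}\cos(\lambda_jt+\phi_j)\,.
\]
This process meets Assumption \ref{ass:stat}, and $\rho(1)\ge\cos\lambda_m\to1$. In every window of length $T$ the periodogram $I(\lambda_j)$, $j\le m$, is exactly proportional to $\lambda_j^{-2d}$. The local Whittle objective at a candidate value $e$ is
\[
\log\Bigl(\frac1m\sum_{j=1}^m\lambda_j^{2e}I(\lambda_j)\Bigr)-\frac{2e}m\sum_{j=1}^m\log\lambda_j\,.
\]
Up to a constant, this is the logarithm of the ratio of the arithmetic to the geometric mean of the numbers $\lambda_j^{2(e-d)}$. Its only minimizer is $e=d$. Hence $\widehat d=d$, and Proposition \ref{pr:rank} a) applies. \hfill$\Box$

\pf{Proposition \ref{pr:window}} All coefficients refer to $d=1/2$, and $\|\cdot\|_2$ is the root mean square. We use $r_{t+1}=\psi_t\le(\pi t)^{-1/2}$ and $S_{h-1}=2h\psi_h\le2\sqrt{h/\pi}$.

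Step 1) The coefficient of $y_s$ in $\widehat\mu$ is proportional to $\sum_{t=s}^Tr_t\pi_{t-s}$. The $r_t$ are positive and decreasing and $\pi_j<0$ for $j\ge1$, so this sum is at least $r_sr_{T-s+1}>0$. The coefficients add up to one. Hence $\|\widehat\mu-\mu\|_2\le\sigma$, and $\|y_t-\widehat\mu\|_2\le2\sigma$ for all $t$.

Step 2) If all $\widehat\xi_{T+k}$ are zero, the procedure is the FI($1/2$) forecast with $y_t$ replaced by $\widehat\mu$ for $t\le0$. Applying (\ref{eq:errors}) to the series that equals one for $t\ge1$ and zero before shows that the total weight of these values in $\widehat y_{T,h}(\frac12)$ is
\[
\sum_{j<h}\psi_j\,r_{T+h-j}\le S_{h-1}\,r_{T+1}\le\frac2\pi\sqrt{h/T}\,.
\]
The replacement thus changes $\widehat Y_{T,h}$ by at most $(4\sigma/\pi)\sqrt{h/T}$ in root mean square. Since $w_h<1/(2h)$, the weighted sum of the squares over $h\le H$ is at most $(8/\pi^2)\sigma^2H/T<\sigma^2H/T$.

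Step 3) The autoregression adds $h^{-1}\sum_{k\le h}S_{h-k}\widehat\xi_{T+k}$ to the forecast. The weighted sum of the mean squares of these terms is at most
\[
B^2\sum_h\frac{4w_h}{\pi h}\le B^2\,\frac4\pi\left(\frac{\pi^2}{12}-\frac1{12}\right)\le B^2,
\]
where we used $w_1=5/12$. Minkowski's inequality and Theorem \ref{th:main} a) give the bound. The minimax value is at most $1$ by Theorem \ref{th:main} a), and it is at least $\sigma_d^{-2}\sum_{h\le H}w_hm_h(d)$ for every $d<1/2$. Let $H\to\infty$, then $d\uparrow1/2$, and use (\ref{eq:gap}).

Finally, consider an autoregression of order at most $p$ whose roots stay outside a fixed circle of radius greater than one. Its impulse responses decay at a uniform geometric rate, so $\sum_k|\widehat\xi_{T+k}|\le K\sum_{i<p}|\xi_{T-i}|$. From $\xi_t=\Delta^{1/2}y_t-\sum_{j\ge t}\pi_j(y_{t-j}-\widehat\mu)$ and Jensen's inequality we get $\|\xi_t\|_2\le\sigma\left((2-2\rho(1))^{1/4}+2r_t\right)$. This proves the statement about $B$ in the text. \hfill$\Box$

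\pf{Proposition \ref{pr:exact}} Step 1) Let $X_s=y_1+\dots+y_s$ and $X_0=0$. Then $X=M\zeta$, where $M$ is lower triangular and invertible. Further, $\sum_t(y_t-\overline y)^2=X'QX$ for the symmetric matrix $Q$ with
\[
(QX)_s=2X_s-X_{s-1}-X_{s+1}\quad(s<T)\,,\qquad(QX)_T=X_T-X_{T-1}-X_T/T\,.
\]
For $j=s-u\ge0$, with $M_{u-1,u}=0$,
\[
\frac{M_{s+1,u}}{M_{su}}=\Bigl(1+\frac1{2s+1}\Bigr)\Bigl(1+\frac1{2j+2}\Bigr),\qquad\frac{M_{s-1,u}}{M_{su}}=\Bigl(1-\frac1{2s}\Bigr)\Bigl(1-\frac1{2j+1}\Bigr).
\]
Substituting these ratios gives $(QM)_{su}=V_{s,s-u}M_{su}$ for all $u\le s\le T$.

Step 2) With $s=t+h$ we have $h(Y_{t,h}-\widetilde Y_{t,h})=\sum_{t<u\le s}M_{su}\zeta_u$. The weighted loss is thus a quadratic form in $\zeta$. For $u\le u'$, the $(u',u)$ entry of its symmetric matrix is
\[
\sum_{s=u'}^TM_{su'}M_{su}\sum_{h=s-u+1}^{s-1}\left(V_{s,h-1}-V_{s,h}\right)=\sum_{s=u'}^TM_{su'}M_{su}V_{s,s-u}=(M'QM)_{u'u}\,,
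\]
because $V_{s,s-1}=0$. Hence the loss equals $X'QX$.

Step 3) Suppose that the loss of another method never exceeds $\sum_t(y_t-\overline y)^2$. Take any sample and multiply its $\zeta_2,\dots,\zeta_T$ by independent symmetric signs. The errors of (\ref{eq:invariant}) at origin $t$ are orthogonal to all functions of $y_1,\dots,y_t$. By Step 2, the expected loss of the other method is therefore
\[
\E\sum_t(y_t-\overline y)^2+\sum_{t,h}w_{t,h}\,\E\left(\widehat Y_{t,h}-\widetilde Y_{t,h}\right)^2 .
\]
The second sum must vanish. The weights are positive and the original sample has positive probability, so the two methods agree on it. \hfill$\Box$

\pf{Proposition \ref{pr:short}} We scale the process to $\sigma^2=1$. All $O$-terms have absolute constants.

Step 1) By (\ref{eq:hosking}),
\[
\rho(k)=\prod_{i=0}^{k-1}\Bigl(1-\frac\theta{i+1-d}\Bigr)=(k+1)^{-\theta}e^{O(\theta)}\,.
\]
For any integer $i$, the $l$th smallest of the numbers $|i-j|+1$, $j=1,\dots,n$, is at least $l/2$. If $1\le i\le n$, all of them are at most $n$. Since $n^{-1}\sum_{l\le n}l^{-\theta}\le n^{-\theta}/(1-\theta)$, it follows that
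\begin{equation}\label{eq:cov}
\cov(Y_{t,h},Y_{t,n})=\max(h,n)^{-\theta}e^{O(\theta)}\,,\qquad\cov(Y_{t,h},y_s)\le h^{-\theta}e^{O(\theta)}\quad\mbox{for all }s\,.
\end{equation}

Step 2) For a), the best forecast from the last $p$ observations is the linear projection, by normality. By (\ref{eq:phi}) and iterated projections, its coefficients $\beta_1,\dots,\beta_p$ are nonnegative. Any one of the normal equations then gives $\rho(p-1)\sum_i\beta_i\le h^{-\theta}e^{O(\theta)}$. By (\ref{eq:cov}), the explained variance is at most $p^\theta h^{-2\theta}e^{O(\theta)}$. For $h\ge p$ the mean squared error is thus at least
\[
h^{-\theta}-p^\theta h^{-2\theta}-K\theta h^{-\theta}\,.
\]
For $0<\beta\le1$, comparison with an integral gives
\[
\sum_{h=p}^Hw_hh^{-\beta}=p^{-\beta}\left(\frac{1-(p/H)^\beta}{2\beta}+O(1)\right).
\]
Using this with $\beta=\theta$ and $\beta=2\theta$ proves a).

Step 3) For b), divide $(0,\infty)$ into consecutive intervals $I_1,I_2,\dots$ of lengths $2\theta w_h$, and let $Z(\tau)=Y_{t,h}$ for $\tau\in I_h$. Then $2\theta R$ is the integrated mean squared error of approximating $Z$. Centering the forecasts can only reduce it. By the optimality of principal components, $2\theta R$ is at least the sum of all but the $k$ largest eigenvalues of the covariance kernel of $Z$.

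On $I_h$ we have $\tau=\theta\log h+O(\theta)$. By (\ref{eq:cov}) the kernel is $e^{-\max(\tau,\tau')}e^{O(\theta)}$. As $\theta\to0$ it converges in $L^2$ to $e^{-\max(\tau,\tau')}$, and so each ordered eigenvalue converges. Let $\nu_n<n\pi$ be the $n$th positive zero of the Bessel function $J_0$, and put $f(\tau)=J_0(\nu_ne^{-\tau/2})$. Then $f(0)=0$, $f''=-\nu_n^2e^{-\tau}f/4$, and $f'$ decays exponentially. Hence
\[
\int_0^\infty e^{-\max(\tau,\tau')}f'(\tau')\,d\tau'=\int_\tau^\infty e^{-s}f(s)\,ds=\frac4{\nu_n^2}\,f'(\tau)\,,
\]
so every $4/\nu_n^2$ is an eigenvalue of the limit. Fatou's lemma yields
\[
\liminf_{\theta\to0}2\theta R\ \ge\ \sum_{n>k}\frac4{\pi^2n^2}\ \ge\ \frac4{\pi^2(k+1)}\,,
\]
which proves b). \hfill$\Box$

\begin{thebibliography}{99}
\bibitem[Beckner(1995)]{Beckner95} Beckner, W. (1995). Pitt's inequality and the uncertainty principle. \emph{Proceedings of the American Mathematical Society 123}, 1897--1905.
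\bibitem[Bhardwaj and Swanson(2006)]{BS06} Bhardwaj, G. and N. R. Swanson (2006). An empirical investigation of the usefulness of ARFIMA models for predicting macroeconomic and financial time series. \emph{Journal of Econometrics 131}, 539--578.
\bibitem[Brodsky and Hurvich(1999)]{BH99} Brodsky, J. and C. M. Hurvich (1999). Multi-step forecasting for long-memory processes. \emph{Journal of Forecasting 18}, 59--75.
\bibitem[Corsi(2009)]{Corsi09} Corsi, F. (2009). A simple approximate long-memory model of realized volatility. \emph{Journal of Financial Econometrics 7}, 174--196.
\bibitem[Crato and Ray(1996)]{CR96} Crato, N. and B. K. Ray (1996). Model selection and forecasting for long-range dependent processes. \emph{Journal of Forecasting 15}, 107--125.
\bibitem[Drucker(2013)]{Drucker13} Drucker, A. (2013). High-confidence predictions under adversarial uncertainty. \emph{ACM Transactions on Computation Theory 5}(3), Article 12.
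\bibitem[Duchon et~al.(2012)]{DRV12} Duchon, J., R. Robert, and V. Vargas (2012). Forecasting volatility with the multifractal random walk model. \emph{Mathematical Finance 22}, 83--108.
\bibitem[Godet(2007)]{Godet07} Godet, F. (2007). Linear prediction of long-range dependent time series. arXiv:math/0702485.
\bibitem[Golubev and Pinsker(1983)]{GP83} Golubev, G. K. and M. S. Pinsker (1983). Minimax extrapolation of sequences. \emph{Problems of Information Transmission 19}, 275--283.
\bibitem[Granger and Joyeux(1980)]{GJ80} Granger, C. W. J. and R. Joyeux (1980). An introduction to long-memory time series models and fractional differencing. \emph{Journal of Time Series Analysis 1}, 15--29.
\bibitem[Grenander(1957)]{Grenander57} Grenander, U. (1957). A prediction problem in game theory. \emph{Arkiv f\"or Matematik 3}, 371--379.
\bibitem[Hassibi et~al.(1996)]{HSK96} Hassibi, B., A. H. Sayed, and T. Kailath (1996). $H^\infty$ optimality of the LMS algorithm. \emph{IEEE Transactions on Signal Processing 44}, 267--280.
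\bibitem[Hassler and Pohle(2019)]{HP19} Hassler, U. and M.-O. Pohle (2019). Forecasting under long memory and nonstationarity. arXiv:1910.08202.
\bibitem[Hosking(1981)]{Hosking81} Hosking, J. R. M. (1981). Fractional differencing. \emph{Biometrika 68}, 165--176.
\bibitem[Hosoya(1978)]{Hosoya78} Hosoya, Y. (1978). Robust linear extrapolations of second-order stationary processes. \emph{Annals of Probability 6}, 574--584.
\bibitem[Inoue and Kasahara(2006)]{IK06} Inoue, A. and Y. Kasahara (2006). Explicit representation of finite predictor coefficients and its applications. \emph{Annals of Statistics 34}, 973--993.
\bibitem[Keller et~al.(2018)]{KPP18} Keller, M., Y. Pinchover, and F. Pogorzelski (2018). An improved discrete Hardy inequality. \emph{American Mathematical Monthly 125}, 347--350.
\bibitem[Percival(1995)]{Percival95} Percival, D. B. (1995). On estimation of the wavelet variance. \emph{Biometrika 82}, 619--631.
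\bibitem[Qiao and Valiant(2019)]{QV19} Qiao, M. and G. Valiant (2019). A theory of selective prediction. \emph{Conference on Learning Theory}, PMLR 99. arXiv:1902.04256.
\bibitem[Ray(1993)]{Ray93} Ray, B. K. (1993). Modeling long-memory processes for optimal long-range prediction. \emph{Journal of Time Series Analysis 14}, 511--525.
\bibitem[Robinson(1994)]{Robinson94} Robinson, P. M. (1994). Efficient tests of nonstationary hypotheses. \emph{Journal of the American Statistical Association 89}, 1420--1437.
\bibitem[Robinson(1995)]{Robinson95} Robinson, P. M. (1995). Gaussian semiparametric estimation of long range dependence. \emph{Annals of Statistics 23}, 1630--1661.
\bibitem[Song(2026)]{Song26} Song, Y. (2026). The cost of long memory: State, context, and stability complexity in sequence models. arXiv:2610.08816.
\bibitem[\v{S}tampach and Waclawek(2026)]{SW26} \v{S}tampach, F. and J. Waclawek (2026). Optimal fractional discrete Hardy inequalities on the half-line. arXiv:2608.26936.
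\bibitem[Vera-Vald\'es(2020)]{VV20} Vera-Vald\'es, J. E. (2020). On long memory origins and forecast horizons. \emph{Journal of Forecasting 39}, 811--826.
\end{thebibliography}

\end{document}
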